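\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\BR}{\mathsf{BR}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\csp}{\varphi}
\newcommand{\eps}{\varepsilon}

\title{Pareto-Optimal Learning Algorithms via the Envelope Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the question of which learning algorithms are undominated commitments in a repeated game against an opponent with unknown payoffs. Arunachaleswaran, Collina and Schneider summarize an algorithm by its \emph{menu}, the convex set of outcomes that an opponent can induce. Their main theorem says that a polytopal no-regret menu is Pareto-optimal exactly when its worst outcomes for the learner are those of the no-swap-regret menu.

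We give a short, self-contained proof of this theorem. When a multiple of the learner's payoff is added to the opponent's, the opponent's optimal value grows at a rate equal to the learner's utility. Pareto-domination therefore makes the difference between two value functions monotone, and the theorem follows by looking at this difference at $+\infty$ and $-\infty$. The same observation refutes the conjecture that the theorem extends to non-polytopal menus. As an application, we also give a short proof that Follow-The-Regularized-Leader can be Pareto-dominated.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that a learner must announce the algorithm it will use in a repeated game. Its opponent, an optimizer whose payoffs the learner does not know, then plays the sequence of moves that serves it best. Different optimizers call for different algorithms, so the learner cannot expect one choice to be ideal against all of them. It can still ask a more modest question: which algorithms are \emph{Pareto-optimal}, in that no alternative does as well against every optimizer and better against some?

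Arunachaleswaran, Collina and Schneider \cite{ACS24} posed this question and made it geometric. They attach to an algorithm its \emph{asymptotic menu} $\M$, the convex set of long-run distributions over action pairs that an optimizer can bring about. Write $\M^-$ for the face of $\M$ that is worst for the learner, and $\M_{NSR}$ for the set of distributions with no swap regret. Their main result \cite[Theorem 4.1]{ACS24} is that a polytopal no-regret menu $\M$ is Pareto-optimal if and only if $\M^-=\M_{NSR}^-$. From it they deduce that no-swap-regret algorithms are Pareto-optimal, and that Follow-The-Regularized-Leader (FTRL) sometimes is not.

Why should a single face decide a comparison that ranges over all optimizers and all algorithms? We show that this becomes easy to see if one keeps track of the \emph{optimizer's} utility.

\subsection{Our results and techniques}

Our main contribution is a simpler proof of the characterization (Theorem~\ref{thm:main}), under the original hypotheses. Let $u_L$ be the learner's payoff and let $u$ be any payoff. An optimizer with payoff $u+\lambda u_L$ obtains
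\[
h_\M(\lambda)=\max_{\csp\in\M}\,(u+\lambda u_L)(\csp)
\]
from the menu $\M$. The slope of $h_\M$ is what the learner earns against this optimizer. So if a menu $\M'$ is always at least as good for the learner as a no-regret menu $\M$, then $h_{\M'}-h_\M$ is nondecreasing. Now look at its two ends.

\begin{itemize}
\item As $\lambda\to+\infty$, the optimizer wants the learner's favorite outcome, which $\M$ offers. The difference ends up nonpositive, so it is nonpositive throughout. This says that $\M'\subseteq\M$. In particular $\M'$ is no-regret, which forces it to contain $\M_{NSR}$.
\item As $\lambda\to-\infty$, the optimizer's choice from $\M$ approaches $\M^-$. If $\M^-=\M_{NSR}^-$, then $\M'$ offers these outcomes too, so the difference is nonnegative throughout. This says that $\M\subseteq\M'$.
\end{itemize}

This argument (Lemma~\ref{lem:envelope}) replaces the core of the original proof \cite[Lemmas 4.2, 4.4, 4.5 and Corollary 4.6]{ACS24}. That proof projects two menus to a plane, inverts the set-valued derivatives of their boundary curves, and separates cases according to the minimum value and the regret of the competing menu. None of these steps is needed here.

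For the converse we delete a vertex of $\M$, as in \cite{ACS24}, and must show that what remains is the menu of an algorithm. The original proof combines Blackwell's theorem with a construction involving a net of outcomes, a signaling phase and periodic schedules. We use one algorithm, whose analysis is a single Pythagorean estimate (Lemma~\ref{lem:realize}). Beyond elementary analysis and convexity, the whole proof uses only von Neumann's minimax theorem.

The proof of the main theorem ends in Section~\ref{sec:complete}. The rest of the paper contains two supplements.

\begin{itemize}
\item The characterization is false for general convex menus (Theorem~\ref{thm:counter}). This disproves \cite[Conjecture 4.7]{ACS24}.
\item In the $2\times3$ game studied in \cite{ACS24}, the menu of FTRL is the convex hull of $\M_{NSR}$ and two explicit points (Theorem~\ref{thm:ftrl}). That it is Pareto-dominated then follows from the main theorem.
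\end{itemize}

\subsection{Takeaways and future directions}

The proof gives the characterization an economic reading. A Pareto-improvement of a no-regret menu can only withdraw options, and an optimizer loses at least as much from the withdrawal when it becomes more hostile to the learner. If the most hostile optimizers lose nothing, then nothing was withdrawn.

Describing the Pareto-optimal menus that are not polytopes remains open. Theorem~\ref{thm:counter} shows that an answer has to account for the shape of the menu near its worst face.

\subsection{Related work}

The study of optimizers who strategize against no-regret learners goes back to \cite{BMSW18,DSS19}. Menus, and the theorem proved here, are due to \cite{ACS24}. Later work uses menus to compute optimal commitments \cite{ACS25}, and extends them to polytope games \cite{ACM25} and to several learners \cite{CFLW26}. The Pareto-optimality theorem of \cite{ACM25} invokes Lemma 4.4 of \cite{ACS24}, and we know of no proof of the characterization other than the original one.

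We keep three ideas from that proof: the argument that no-regret menus contain $\M_{NSR}$, the deletion of a vertex, and the scheme in which the learner honors a request until the optimizer deviates. All are proved in full below. The planar lemma of \cite{ACS24} also integrates an inequality between derivatives, and our Lemma~\ref{lem:envelope} can be viewed as a Legendre-dual form of their Lemmas 4.4 and 4.5.

Recovering an agent's value from its choices is the envelope argument of mechanism design \cite{Mye81,MS02}. Closest to our use of it, Manelli and Vincent \cite{MV07} study undominated selling mechanisms by comparing the buyer's indirect utilities. Lahr and Niemeyer \cite{LN24} develop the correspondence between convex menus and indirect utilities for general linear screening problems.

The Pythagorean estimate in Lemma~\ref{lem:realize} is Blackwell's \cite{Bla56}. Measuring the error against a sequence of target points follows Bernstein and Shimkin \cite{BS15}; see \cite{AFF26,CFLW26} for recent uses. What we add is that the same estimate also covers the rounds in which the players cooperate. The game in Sections~\ref{sec:counter} and~\ref{sec:ftrl} was adapted by \cite{ACS24} from \cite{GKS24}. The potential used in Section~\ref{sec:ftrl} is the standard one for FTRL, which also underlies the regret lower bounds of \cite{GM16}.

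\section{Model and preliminaries}

We work in the model of \cite{ACS24}. In each of $T$ rounds, the optimizer plays $x_t\in\Delta_m$ and the learner simultaneously plays $y_t\in\Delta_n$. Mixed actions are observed. A \emph{learning algorithm} specifies, for each horizon $T$, a deterministic rule $A^T$ that gives $y_t$ as a function of $x_1,\dots,x_{t-1}$.

A \emph{correlated strategy profile} (CSP) is a distribution $\csp\in\Delta_{mn}$ over action pairs. The CSP of a transcript is $\frac1T\sum_t x_t\otimes y_t$. We identify pure actions with point masses, treat payoffs $u\in\R^{mn}$ as linear functions of CSPs, and write $u(x,y)=u(x\otimes y)$. Norms are Euclidean.

\paragraph{Assumptions on the game.} The learner's payoff $u_L\in[-1,1]^{mn}$ is fixed, and $\BR(x)=\argmax_{j\in[n]}u_L(x,j)$. The two standing assumptions of \cite{ACS24} are in force.
\begin{itemize}
\item[(A1)] Exactly one action pair maximizes $u_L$. We call its CSP $\csp^+$.
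\item[(A2)] If $j\in\BR(x)$ for some $x$, then $\BR(x')=\{j\}$ for some $x'$.
\end{itemize}

\paragraph{Regret.} The polytopes of \emph{no-regret} and \emph{no-swap-regret} CSPs are
\begin{align*}
\M_{NR}&=\Big\{\csp\in\Delta_{mn}:\ \sum_{i,j}\csp_{ij}\big(u_L(i,j)-u_L(i,k)\big)\ge0\ \text{ for all }k\in[n]\Big\},\\
\M_{NSR}&=\Big\{\csp\in\Delta_{mn}:\ \sum_{i}\csp_{ij}\big(u_L(i,j)-u_L(i,k)\big)\ge0\ \text{ for all }j,k\in[n]\Big\}.
\end{align*}
Clearly $\M_{NSR}\subseteq\M_{NR}$. Also $x\otimes j\in\M_{NSR}$ whenever $j\in\BR(x)$, and in particular $\csp^+\in\M_{NSR}$.

\section{Learning algorithms and their menus}

\subsection{Menus and Pareto-domination}

Let $\M(A^T)$ be the convex hull of the CSPs of all transcripts that can arise against $A^T$. A closed set $\M$ is an \emph{asymptotic menu}, or just a \emph{menu}, if $\M(A^T)\to\M$ in Hausdorff distance for some learning algorithm. Menus are nonempty, compact and convex. A menu is \emph{no-regret} if it lies in $\M_{NR}$, which is the same as saying that its algorithm has regret $o(T)$. We write $\M^-=\argmin_{\csp\in\M}u_L(\csp)$.

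An optimizer with payoff $u$ takes its favorite point of the menu, resolving ties in the learner's favor. The learner then earns
\[
V_L(\M,u)=\max\Big\{u_L(\csp):\csp\in\argmax_{\csp'\in\M}u(\csp')\Big\}.
\]
Rescaling $u$ by a positive number does not change this value, so we let $u$ range over all of $\R^{mn}$.

\begin{definition}
Write $\M'\succeq\M$ if $V_L(\M',u)\ge V_L(\M,u)$ for all $u$. If moreover the inequality is strict for some $u$, that is, if $\M\not\succeq\M'$, then $\M'$ \emph{Pareto-dominates} $\M$. A menu is \emph{Pareto-optimal} if no menu Pareto-dominates it.
\end{definition}

The competing menu $\M'$ need not be no-regret or polytopal.

\subsection{Realizing a convex set as a menu}

The first lemma supplies all the menus that we will construct.

\begin{lemma}\label{lem:realize}
Let $m\ge2$ and let $K\subseteq\Delta_{mn}$ be closed and convex. If for every $x\in\Delta_m$ there is a $y\in\Delta_n$ with $x\otimes y\in K$, then $K$ is a menu. In particular, this holds if $K\supseteq\M_{NSR}$.
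\end{lemma}

\begin{proof}
Since $m\ge2$, there is a map from $\Delta_m$ onto $K$. The learner plays arbitrarily in round 1 and uses this map to read $x_1$ as a request $\csp\in K$.\footnote{The model permits any such map. If finite messages are preferred, the optimizer can name a point of a $1/T$-net of $K$ with $O(\log T)$ pure moves. This adds $O(T^{-1}\log T)$ to the error.} It sets $z_1=\csp$ and initializes a vector $r=0\in\R^{mn}$. In each later round it selects a move $y_t$ and a target $z_t\in K$, with the aim that
\begin{equation}\label{eq:step}
\langle r,x_t\otimes y_t\rangle\le\langle r,z_t\rangle .
\end{equation}
\begin{itemize}
\item While the optimizer has not deviated, let $r_{ij}$ be the first smallest coordinate of $r$, and take $y_t=j$ and $z_t=\csp$. The optimizer \emph{deviates} if $x_t\ne i$. If it does not, \eqref{eq:step} holds because $\langle r,\csp\rangle$ is an average of the coordinates of $r$.
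\item In all rounds after the deviation, let $y_t$ minimize $\max_x\langle r,x\otimes y\rangle$ and let $z_t$ maximize $\langle r,\cdot\rangle$ over $K$. Then \eqref{eq:step} holds, since the minimax theorem and the hypothesis on $K$ give
\[
\max_x\langle r,x\otimes y_t\rangle=\max_x\min_y\langle r,x\otimes y\rangle\le\langle r,z_t\rangle .
\]
\end{itemize}
After every round except round 1 and the round of the deviation, the learner adds $x_t\otimes y_t-z_t$ to $r$. This vector has squared norm at most $2$, so by \eqref{eq:step} each update increases $\|r\|^2$ by at most $2$. Restoring the at most two omitted rounds,
\[
\Big\|\frac1T\sum_{t=1}^T x_t\otimes y_t-\frac1T\sum_{t=1}^T z_t\Big\|\le\frac{\sqrt{2T}+2\sqrt2}{T}=:\eps_T .
\]
The average of the targets always lies in the convex set $K$, and it equals $\csp$ if the optimizer requests $\csp$ and never deviates. Hence $\M(A^T)$ is within Hausdorff distance $\eps_T\to0$ of $K$.
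\end{proof}

\subsection{What every no-regret menu contains}

The second lemma collects the facts about regret that we need. Its argument is that of \cite{ACS24}.

\begin{lemma}\label{lem:nsr}
Every no-regret menu $\M$ contains $\M_{NSR}$, and $\M_{NSR}^-=\M^-\cap\M_{NSR}$.
\end{lemma}

\begin{proof}
Playing $x$ in every round produces a CSP of the form $x\otimes y$, so by compactness $\M$ contains a point of this form. If $\BR(x)=\{j\}$, the no-regret condition forces $y=j$. If only $j\in\BR(x)$, take $x'$ from (A2). Then $j$ is the unique best response to $(1-\delta)x+\delta x'$ for $0<\delta\le1$, and letting $\delta\to0$ again gives $x\otimes j\in\M$. Conditioning on the learner's action writes each point of $\M_{NSR}$ as a mixture of such products. Thus $\M_{NSR}\subseteq\M$.

Now let $\csp\in\M$ have optimizer marginal $x$, and let $j\in\BR(x)$. The no-regret condition says that $u_L(\csp)\ge u_L(x\otimes j)$, and $x\otimes j\in\M_{NSR}$. So $u_L$ has the same minimum on $\M$ as on $\M_{NSR}$, which gives the second claim.
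\end{proof}

\section{Characterizing Pareto-optimal menus}

We can now prove the main theorem of \cite{ACS24}.

\begin{theorem}\label{thm:main}
A polytopal no-regret menu $\M$ is Pareto-optimal if and only if $\M^-=\M_{NSR}^-$. The ``if'' direction holds for every no-regret menu.
\end{theorem}

Section~\ref{sec:envelope} turns domination into inclusion, and Section~\ref{sec:complete} deduces the theorem. Section~\ref{sec:counter} shows that the ``only if'' direction fails without the polytope hypothesis.

\subsection{Pareto-domination and inclusion}\label{sec:envelope}

\begin{lemma}\label{lem:envelope}
Let $\M'\succeq\M$. Then for every $u\in\R^{mn}$ the function
\[
D_u(\lambda)=\max_{\M'}\,(u+\lambda u_L)-\max_{\M}\,(u+\lambda u_L)
\]
is nondecreasing on $\R$. Moreover:
\begin{itemize}
\item[(a)] if $\csp^+\in\M$, then $\M'\subseteq\M$;
\item[(b)] if $\M^-\subseteq\M'$, then $\M\subseteq\M'$.
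\end{itemize}
\end{lemma}

\begin{proof}
The function $h_\M(\lambda)=\max_\M(u+\lambda u_L)$ is $1$-Lipschitz. Let $\csp_\lambda\in\M$ be the point chosen by the optimizer with payoff $u+\lambda u_L$. The line $\mu\mapsto(u+\mu u_L)(\csp_\lambda)$ lies below $h_\M$ and touches it at $\lambda$. So wherever $h_\M$ is differentiable, its derivative is $u_L(\csp_\lambda)=V_L(\M,u+\lambda u_L)$. The same holds for $\M'$. Thus $D_u$ is Lipschitz and satisfies
\begin{equation}\label{eq:envelope}
\frac{d}{d\lambda}D_u(\lambda)=V_L(\M',u+\lambda u_L)-V_L(\M,u+\lambda u_L)\ge0
\end{equation}
almost everywhere, so it is nondecreasing.

By hyperplane separation, it remains to show for every $u$ that $D_u(0)\le0$ in case (a) and $D_u(0)\ge0$ in case (b).

(a) For large $\lambda$, the point $\csp^+\in\M$ maximizes $u+\lambda u_L$ over all of $\Delta_{mn}$, by (A1). Hence $D_u(0)\le D_u(\lambda)\le0$.

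(b) Let $\lambda\to-\infty$ along a sequence on which $\csp_\lambda$ converges, say to $\csp$. Since $\csp_\lambda$ maximizes $u/|\lambda|-u_L$ over $\M$, the limit satisfies $\csp\in\M^-\subseteq\M'$. Using $\lambda<0$ and $u_L(\csp)\le u_L(\csp_\lambda)$, we get
\[
D_u(0)\ \ge\ D_u(\lambda)\ \ge\ (u+\lambda u_L)(\csp-\csp_\lambda)\ \ge\ u(\csp-\csp_\lambda)\ \longrightarrow\ 0.\qedhere
\]
\end{proof}

\subsection{Completing the proof}\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:nsr}, $\csp^+\in\M_{NSR}\subseteq\M$.

Suppose that $\M^-=\M_{NSR}^-$, and let $\M'\succeq\M$ be any menu. By Lemma~\ref{lem:envelope}(a), $\M'\subseteq\M$. So $\M'$ is no-regret, and Lemma~\ref{lem:nsr} gives $\M'\supseteq\M_{NSR}\supseteq\M^-$. By Lemma~\ref{lem:envelope}(b), $\M'=\M$. Hence $\M$ is Pareto-optimal.

Suppose instead that $\M$ is a polytope with $\M^-\ne\M_{NSR}^-$. Then $m\ge2$, since $\M_{NR}=\{\csp^+\}$ when $m=1$. By Lemma~\ref{lem:nsr}, the face $\M^-$ is not contained in $\M_{NSR}$, so it has a vertex $v\notin\M_{NSR}$. Let $\M'$ be the convex hull of $\M_{NSR}$ and the vertices of $\M$ other than $v$. It is a menu by Lemma~\ref{lem:realize}, and it lies in the convex set $\M\setminus\{v\}$.

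For any $u$, the optimizer's choice from $\M$ can be taken to be a vertex. If this vertex is not $v$, it is still available and optimal in $\M'$. If it is $v$, then every point of $\M'$ is at least as good for the learner. So $\M'\succeq\M$. Finally $\M\not\succeq\M'$, since otherwise $\csp^+\in\M'$ and Lemma~\ref{lem:envelope}(a) would give $\M\subseteq\M'$. Thus $\M'$ Pareto-dominates $\M$.
\end{proof}

In particular, the menu of a no-swap-regret algorithm is Pareto-optimal: it lies in $\M_{NSR}$, so it equals $\M_{NSR}$ by Lemma~\ref{lem:nsr}.

\begin{remark}
The theorem is unchanged if domination is required to be strict on a set of payoffs of positive measure, as it is for algorithms in \cite{ACS24}. Indeed, for the menu $\M'\subsetneq\M$ just constructed, $D_u(0)<0$ on a nonempty open set of $u$, while $D_u(\lambda)=0$ for large $\lambda$. For each such $u$, inequality \eqref{eq:envelope} is strict on a set of $\lambda$ of positive measure. The functions $V_L(\M,\cdot)$ and $V_L(\M',\cdot)$ are upper semicontinuous, hence measurable, and Fubini's theorem gives the claim.
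\end{remark}

\subsection{Menus that are not polytopes}\label{sec:counter}

Conjecture 4.7 of \cite{ACS24} proposes that Theorem~\ref{thm:main} holds for all no-regret menus. We refute it in the game that they use to study FTRL. The optimizer has actions $N,Y$, the learner has actions $A,B,C$, and $u_L$ is
\begin{equation}\label{eq:game}
\begin{array}{c|ccc}
 & A & B & C\\ \hline
N & 0 & -1/6 & -1/2\\
Y & 0 & 1/3 & 1/2
\end{array}
\end{equation}
As the probability of $Y$ grows, the best response changes from $A$ to $B$ at $P=\frac23N+\frac13Y$, and from $B$ to $C$ at $Q=\frac13N+\frac23Y$. Assumptions (A1) and (A2) hold, with $\csp^+=Y\otimes C$. Comparison with action $A$ shows that $u_L\ge0$ on $\M_{NR}$. The two CSPs
\[
\chi=\tfrac13(N\otimes A+N\otimes C+Y\otimes C),\qquad \psi=\tfrac12(Q\otimes C+N\otimes B)
\]
have optimizer marginal $P$ and learner payoff $0$, so they lie in $\M_{NR}$. Neither lies in $\M_{NSR}$, because $C\notin\BR(\frac12N+\frac12Y)$ and $B\notin\BR(N)$.

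\begin{theorem}\label{thm:counter}
For the payoff \eqref{eq:game} there is a Pareto-optimal no-regret menu $\M$ with $\M^-\ne\M_{NSR}^-$.
\end{theorem}

\begin{proof}
Let $\gamma(s)=(1-s)^2\chi+2s(1-s)\psi+s^2\csp^+$ and $\M=\conv\big(\M_{NSR}\cup\gamma([0,\frac12])\big)$. This is a compact convex subset of $\M_{NR}$, and it is a menu by Lemma~\ref{lem:realize}. The point $\chi=\gamma(0)$ lies in $\M^-$ but not in $\M_{NSR}$.

Let $\M'\succeq\M$ be a menu. Lemmas~\ref{lem:envelope}(a) and~\ref{lem:nsr} give $\M_{NSR}\subseteq\M'\subseteq\M$. Take $u(\csp)=\csp_{NB}-2\csp_{YB}$, which is six times the learner's gain from swapping $B$ to $A$, and let $\lambda\le0$. On $\M_{NSR}$ we have $u+\lambda u_L\le0$, with equality at $N\otimes A$. On the curve,
\[
(u+\lambda u_L)(\gamma(s))=s(1-s)+\lambda s^2/2,
\]
which is maximized only at $s_\lambda=1/(2-\lambda)$, with value $s_\lambda/2>0$. So $\gamma(s_\lambda)$ is the unique maximizer over $\M$, and $-s_\lambda/2\le D_u(\lambda)\le0$.

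Since $D_u$ is nondecreasing and $s_\lambda\to0$ as $\lambda\to-\infty$, it follows that $D_u(\lambda)=0$ for all $\lambda\le0$. Thus $\M'$ contains every $\gamma(s_\lambda)$, that is, all of $\gamma((0,\frac12])$. Being closed and convex, $\M'$ equals $\M$.
\end{proof}

\section{FTRL and its menu}\label{sec:ftrl}

To apply Theorem~\ref{thm:main} to FTRL one must know that its menu is a polytope. In \cite[Section 5 and Appendix E]{ACS24} this is proved for the payoff \eqref{eq:game}, and for a family of perturbations of it, by decomposing and rerouting trajectories. Here we treat \eqref{eq:game} itself and compute the menu directly.

Let $X_t=\sum_{s<t}x_s$. Given a bounded, strongly convex $R:\Delta_3\to\R$, FTRL plays the maximizer $y_t$ of
\[
F_t(y)=u_L(X_t,y)-R(y)/\eta .
\]
We take the learning rate $\eta=\eta_T$ in the usual no-regret range, $\eta_T\to0$ and $T\eta_T\to\infty$. Let $\psi$ be as above, and let $\psi'=\frac12(P\otimes A+Y\otimes B)$.

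\begin{theorem}\label{thm:ftrl}
For the payoff \eqref{eq:game}, every such FTRL algorithm has the menu $\F=\conv(\M_{NSR}\cup\{\psi,\psi'\})$, and this menu is Pareto-dominated.
\end{theorem}

For $x\in\R^2_{\ge0}$, let $a(x)=(2x_Y-x_N)/6$ and $b(x)=(x_Y-2x_N)/6$ be the learner's gains in moving from $A$ to $B$ and from $B$ to $C$. Write $c_+=\max(c,0)$. Since $a(x)-b(x)=(x_N+x_Y)/6\ge0$,
\[
u_L(x,y)=(y_B+y_C)\,a(x)+y_C\,b(x),\qquad \max_j u_L(x,j)=a(x)_++b(x)_+ .
\]
It is well known that FTRL earns the payoff of the best fixed action up to $o(T)$. In this game that equality holds for the $a$-terms and the $b$-terms separately. Put $p_t=y_{t,B}+y_{t,C}$ and $q_t=y_{t,C}$.

\begin{lemma}\label{lem:split}
Uniformly over all sequences of optimizer moves,
\[
\sum_{t=1}^T p_t\,a(x_t)=a(X_{T+1})_++o(T),\qquad \sum_{t=1}^T q_t\,b(x_t)=b(X_{T+1})_++o(T).
\]
\end{lemma}

\begin{proof}
Let $e_t=p_t\,a(x_t)-a(X_{t+1})_++a(X_t)_+$, and define $e'_t$ in the same way from $q_t$ and $b$. We must show that each of these sums to $o(T)$.

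As $R$ is bounded, both $u_L(X_t,y_t)$ and $F_t(y_t)$ are within $O(1/\eta)=o(T)$ of $a(X_t)_++b(X_t)_+$. In particular,
\begin{equation}\label{eq:leader}
a(X_t)_+-p_t\,a(X_t)=o(T),\qquad b(X_t)_+-q_t\,b(X_t)=o(T),
\end{equation}
because both left sides are nonnegative and their sum is $o(T)$. Next, define $y_{T+1}$ by the FTRL rule as well. By optimality, $F_{t+1}(y_{t+1})-F_t(y_t)$ lies between $u_L(x_t,y_t)$ and $u_L(x_t,y_{t+1})$. Strong convexity gives $\|y_{t+1}-y_t\|=O(\eta)$. Telescoping over any interval $I$ of rounds therefore yields
\begin{equation}\label{eq:interval}
\sum_{t\in I}(e_t+e'_t)=O(1/\eta+\eta T)=o(T).
\end{equation}

Fix $\eps>0$. The first $\lceil\eps T\rceil$ rounds contribute $O(\eps T)$ to each sum. Cut the other rounds into $O(1/\eps)$ intervals of length at most $\eps T/8$. At the start of such an interval $I$ we have $a(X_t)-b(X_t)\ge\eps T/6$, so one of the two terms, say $a(X_t)$, has absolute value at least $\eps T/12$. It moves by at most $1/3$ per round, so throughout $I$ it keeps its sign and has absolute value at least $\eps T/24$. By \eqref{eq:leader}, $p_t=1-o(1)$ on $I$ if that sign is positive, and $p_t=o(1)$ if it is negative. Either way $\sum_I e_t=o(T)$, and then $\sum_I e'_t=o(T)$ by \eqref{eq:interval}. The case of $b$ is identical. Add up the intervals, and let $T\to\infty$ and then $\eps\to0$.
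\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ftrl}]
\emph{Nothing outside $\F$ is attainable.} Let $\csp$ be a limit of CSPs of transcripts with $T\to\infty$. Write $\csp=z_A\otimes A+z_B\otimes B+z_C\otimes C$ with $z_j\in\R^2_{\ge0}$, and let $z=z_A+z_B+z_C$. Lemma~\ref{lem:split} gives
\begin{equation}\label{eq:limit}
a(z_B+z_C)=a(z)_+,\qquad b(z_C)=b(z)_+ .
\end{equation}
The polytope $\M_{NSR}$ is cut out by the four inequalities
\[
a(z_A)\le0,\qquad b(z_C)\ge0,\qquad a(z_B)\ge0,\qquad b(z_B)\le0 .
\]
The first two follow from \eqref{eq:limit}. Suppose that the third fails, say $a(z_B)=-\mu/6$ with $\mu>0$. Then the $N$-coordinate of $z_B$ is at least $\mu$. Also $b(z_A+z_B)\le a(z_A+z_B)<0$, so $b(z_C)\ne b(z)$, and \eqref{eq:limit} forces $b(z_C)=0$. Thus $z_C=\nu Q$ for some $\nu$, and $a(z_B+z_C)\ge0$ gives $\nu\ge\mu$. The vector $\csp-2\mu\psi$ has components $z_A$, $z_B-\mu N$ and $(\nu-\mu)Q$. These are nonnegative, and they satisfy all four inequalities because $b(z_B-\mu N)\le a(z_B-\mu N)=0$. Hence $\csp\in\conv(\M_{NSR}\cup\{\psi\})$.

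If the fourth inequality fails, exchange $N$ with $Y$ and $A$ with $C$. This exchanges $a$ with $-b$ and $\psi$ with $\psi'$, and it preserves \eqref{eq:limit} and $\M_{NSR}$. So $\csp\in\F$ in all cases.

\emph{All of $\F$ is attainable.} The points whose distance from $\M(A^T)$ tends to $0$ form a closed convex set $S$. By \eqref{eq:leader}, the learner puts weight $1-o(1)$ on an action whose cumulative payoff leads by $\Omega(T)$. Constant play therefore shows that $x\otimes j\in S$ when $\BR(x)=\{j\}$, and $\M_{NSR}\subseteq S$ follows as in Lemma~\ref{lem:nsr}. To reach $\psi$ we use the trajectory of \cite[Theorem 5.3]{ACS24}: for small $\delta>0$, play $(1-\delta)Q+\delta Y$ for the first half of the rounds and $N$ for the second. The leading action is $C$ until time $(\frac12+\frac\delta4)T$ and $B$ afterwards, so the CSP is within $O(\delta)+o(1)$ of $\psi$. Hence $\psi\in S$. The mirror-image play gives $\psi'\in S$.

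Together with compactness, these two parts show that $\M(A^T)\to\F$. The set $\F$ is a polytope. It is no-regret, since $\psi\in\M_{NR}$ and $\psi'$ has marginal $Q$ and payoff $\frac16=\max_j u_L(Q,j)$. Finally $\psi\in\F^-\setminus\M_{NSR}$, so $\F$ is Pareto-dominated by Theorem~\ref{thm:main}.
\end{proof}

\end{document}
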